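\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{theoa}{Theorem 1}
\newtheorem*{theob}{Theorem 2}
\newtheorem*{theoc}{Theorem 3}
\newtheorem*{theod}{Theorem 4}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\nat}{nat}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\SSeq}{SSeq}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Perf}{\mathrm{Perf}}
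\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\aug}{\mathrm{aug}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bU}{\overline{U}}
\newcommand{\bFr}{\overline{F}}
\numberwithin{equation}{section}

\begin{document}

\title[The Morita theorem for spectral and dg operads]{The Morita theorem for spectral operads\\ and differential graded operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when two operads over a commutative ring spectrum $R$, with arbitrary colours and arbitrary nullary and unary operations, have equivalent $\infty$-categories of algebras. If $R$ is periodic, for instance $KO$, $KU$, $TMF$ or $k[u^{\pm1}]$ with $|u|=2$ and $k$ any commutative ring, we prove that every such equivalence comes from a unique Morita equivalence of operads. The same is true over complex orientable rings for operads of bounded arity. Over the sphere spectrum, the integers and finite fields, the Morita theorem is false: we construct operads that have equivalent monads and are not Morita equivalent. It follows that the Morita theorem holds over a finitely generated graded commutative ring if and only if the ring is periodic.
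\end{abstract}

\maketitle

\section*{Introduction}

Morita's theorem has two halves. An invertible bimodule between two rings induces an equivalence of their module categories, and every equivalence of module categories arises in this way. Both halves remain true for ring spectra and their $\infty$-categories of modules; see \cite{SS03} and \cite[\S 7.1.2]{Lu17}.

For operads, the first half is well understood. Kapranov and Manin \cite{KM01} showed that a linear operad and its matrix operads have the same algebras. Caviglia and Guti\'errez \cite{CG17}, \cite{CG18} developed the homotopy theory of Morita equivalences of simplicial operads. They proved that a \emph{morphism} of $\Sigma$-cofibrant operads induces a Quillen equivalence on algebras exactly when it is a Morita weak equivalence. The second half is a different problem, since an equivalence between categories of algebras comes with no morphism of operads, and there is no evident reason for it to preserve free algebras.

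In the stable setting, Goodwillie calculus gives an answer for operads without constants, that is, without nullary operations. Malin \cite{Ma25} proved that two reduced and levelwise dualizable spectral operads have equivalent categories of algebras if and only if they differ by a twist with an invertible spectrum. Blans and Blom \cite[\S 5.2]{BB26}, following work of Ching \cite{Ch21}, recover any spectral operad without constants, up to Morita equivalence, as the derivatives of the identity functor on its algebras. These results leave two questions. The derivatives at the initial algebra forget the constants, so they do not settle the problem for unital operads or for enveloping operads. Moreover, even without constants, they do not say that a given equivalence is induced by a Morita equivalence.

A closely related problem is whether an operad is determined by its monad. This fails for non-symmetric operads in sets \cite{Le06}. For symmetric operads without constants it holds in $T(n)$-local spectra, by work of Heuts \cite[Appendix B]{He21}, and for spectral operads with nilpotent Euler classes, by work of Heuts and Land \cite[Theorem 3.8]{HL24}. In both cases the reason is that the relevant Tate constructions vanish.

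In this paper we treat operads with arbitrary colours, unary operations and constants, over rings whose Tate constructions need not vanish. The answer turns out to depend on the ground ring. Let $R$ be an $\bE_\infty$-ring, let $\cO$ be an operad in $R$-modules, and let $\Alg(\cO)$ be its $\infty$-category of algebras. For an ordinary ring $R$ these are dg operads and their homotopy algebras. A \emph{Morita equivalence} from $\cO$ to $\cP$ is an equivalence between the module categories of their unary parts that identifies the operations of all arities, compatibly with composition (Definition~\ref{def:morita}). This is the stable form of the notion in \cite{CG17}; see Remark~\ref{rem:cg}. Morita equivalences form a space, and there is a map
\begin{equation}\label{eq:main}
\Mor(\cO,\cP)\longrightarrow \Eq(\Alg(\cO),\Alg(\cP))\tag{$*$}
\end{equation}
to the space of all equivalences of $\infty$-categories.

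We call $R$ \emph{periodic} if $1$ is a sum of products $vu$ with $|u|=-|v|>0$ in $\pi_*R$. This holds whenever $\pi_*R$ has a unit of non-zero degree. Examples are $KO$, $KU$, $TMF$, Morava $E$-theories, and $k[u^{\pm1}]$ with $|u|=2$, whose modules are the $\bZ/2$-graded complexes over a commutative ring $k$. Our first two results are proved in Theorem~\ref{thm:morita}.

\begin{theoa}
Let $R$ be a periodic $\bE_\infty$-ring, let $\cO$ be an operad over $R$ and let $\cP$ be any spectral operad. Then \eqref{eq:main} is an equivalence of spaces. In particular, $\Alg(\cO)\simeq\Alg(\cP)$ if and only if $\cO$ and $\cP$ are Morita equivalent.
\end{theoa}

\begin{theob}
The same conclusion holds if $R$ is complex orientable, for instance an ordinary commutative ring, and $\cO$ vanishes in all sufficiently large arities.
\end{theob}

The proof of Theorem 1 uses periodicity to turn the suspension map of an arbitrary reduced functor into an endomorphism of that functor. This endomorphism is the identity on $R$-linear functors and is locally nilpotent on functors with trivial linearization. It shows both that the free algebra functor is intrinsic to $\Alg(\cO)$ and that the operad is determined by its monad. The argument is in the spirit of the Bousfield--Kuhn functor \cite{Ku08}, but involves no localization.

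Without such hypotheses even the weak form of the Morita theorem fails. The following is Theorem~\ref{thm:counter}.

\begin{theoc}
In each of the following cases there are one-coloured operads $\cO$ and $\cP$ over $R$ that have equivalent monads, hence equivalent $\infty$-categories of algebras, and are not Morita equivalent.
\begin{itemize}
\item[{\rm (i)}] $R$ admits an $\bE_\infty$-map to an algebraic extension of $\bF_p$. This includes $\bF_q$, $\bZ$, $ko$, $ku$, $tmf$, $MU$ and the sphere spectrum $\bS$.
\item[{\rm (ii)}] $R$ is $\bS$, or $L_n\bS$ with $n\ge1$. Here $\cO$ and $\cP$ can be chosen of bounded arity; for $\bS$, of arity at most $4$.
\end{itemize}
\end{theoc}

The examples in (ii) are obtained by twisting the constants of an operad with the Tate diagonal. Over $\bZ$ or $\bF_p$ there is no linear Tate diagonal \cite[Theorem III.1.10]{NS18}, and Theorem 2 shows that no example of bounded arity exists. The examples in (i) use instead a natural transformation from the identity to an infinite sum of extended powers, which is non-zero although all its components vanish. It exists because the Frobenius maps $x\mapsto x^q$ become linear to higher and higher order as $q$ grows.

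Together, Theorems 1 and 3 give a complete answer over finitely generated graded rings (Corollary~\ref{cor:dichotomy}).

\begin{theod}
Let $R$ be a finitely generated graded commutative ring, with zero differential. Then $R$ is periodic if and only if any two dg operads over $R$ with equivalent $\infty$-categories of algebras are Morita equivalent.
\end{theod}

Our theorems do not cover every ground ring. In particular, we do not treat operads of unbounded arity over $\mathbb{Q}$ or $\bF_p(t)$.

\bigskip
\noindent{\bf Organization of the paper.} Section 1 sets up operads and their Morita equivalences. Section 2 contains two vanishing theorems for natural transformations. In Section 3 we characterize the free algebra functor and prove Theorems 1 and 2. In Section 4 we construct natural transformations that raise the arity, and in Section 5 we use them to prove Theorems 3 and 4.

\section{Morita equivalences of operads}

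This section fixes a description of operads in which one can change the set of colours and pass to modules over the unary operations. We then define Morita equivalences.

\subsection{Conventions}
From now on, category means $\infty$-category. An \emph{$R$-linear category} is a module over $\Mod_R$ in presentable categories, and $R$-linear functors preserve colimits. The letters $\cM$ and $\cN$ denote compactly generated $R$-linear categories. A functor is \emph{finitary} if it preserves filtered colimits, and \emph{reduced} if it preserves the zero object. Finitary functors $\cM\to\cN$ form the category $\Fun(\cM^\omega,\cN)$, which is again compactly generated and $R$-linear. We write $\nat$ for its mapping spectra.

We use Goodwillie calculus as in \cite{Go03} and \cite[\S 6.1]{Lu17}. A reduced functor $H$ has \emph{assembly maps} $S\otimes H(X)\to H(S\otimes X)$ for finite pointed spaces $S$. For $S=S^1$ we get $t_H\colon H\to\Omega H\Sigma$, and the linearization of $H$ is
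\[
P_1H=\colim\,(H\to\Omega H\Sigma\to\Omega^2H\Sigma^2\to\cdots).
\]

\subsection{Operads}
A \emph{symmetric sequence} $K$ from $\cM$ to $\cN$ is a family of objects $K_n\in\Fun_R(\cM^{\otimes_R n},\cN)^{h\Sigma_n}$ for $n\geq 0$. These form a category $\SSeq_R(\cM,\cN)$, abbreviated to $\SSeq_R(\cM)$ if $\cN=\cM$. We call $K$ \emph{bounded} if $K_n=0$ for large $n$.

Let $\cV$ run through the $(\infty,2)$-category of presentably symmetric monoidal $R$-linear categories. A symmetric sequence defines functors
\[
\Lambda_\cV K\colon \cM\otimes_R\cV\longrightarrow\cN\otimes_R\cV,\qquad X\longmapsto\bigoplus_{n\ge0}K_n(X,\dots,X)_{h\Sigma_n}.
\]
We write $\Lambda K$ when $\cV=\Mod_R$. The functor $\Lambda K$ determines $K$ up to equivalence: $K_0$ is its value at $0$, and $K_n$ is its $n$th Goodwillie derivative.

Since $\cM$ is dualizable, the $2$-functor $\cV\mapsto\cM\otimes_R\cV$ is represented by the free commutative algebra $\Sym_R(\cM^\vee)$. By the Yoneda lemma, $\SSeq_R(\cM,\cN)$ is therefore the category of natural transformations $\cM\otimes_R-\to\cN\otimes_R-$. Composition of these transformations is the \emph{composition product}. It makes $\SSeq_R(\cM)$ a monoidal category and $\Lambda$ a monoidal functor.

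\begin{defi}
An \emph{operad over $R$ on $\cM$} is an algebra $\cO$ in $\SSeq_R(\cM)$. We write $\Alg_\cO(\cV)$ for the category of algebras over the monad $\Lambda_\cV\cO$, and $\Alg(\cO)$ for $\Alg_\cO(\Mod_R)$. A \emph{spectral operad} is an operad over $\bS$.
\end{defi}

For $\cM=\Mod_R^C$ this is the usual definition of a $C$-coloured operad in $R$-modules; see \cite[\S 4.1.2]{Br17} and \cite{Ze26}. For general $\cM$, compare \cite{BB24}. Given a ring map $R'\to R$, restriction to the categories $\cV=\Mod_R\otimes_{R'}\cV'$ gives a monoidal functor $\SSeq_R(\cM)\to\SSeq_{R'}(\cM)$, which forgets linearity and commutes with $\Lambda$. Thus every operad has an underlying spectral operad with the same algebras.

We will construct operads by means of the following observation.

\begin{lemma}\label{lem:recognition}
Let $\cA$ be a $2$-functor of $\cV$ with a natural transformation $U\colon\cA(\cV)\to\cM\otimes_R\cV$. Suppose that every component of $U$ is monadic and that the left adjoints commute with change of $\cV$. Then there is an operad $\cO$ on $\cM$ such that $\cA(\cV)\simeq\Alg_\cO(\cV)$ over $\cM\otimes_R\cV$.
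\end{lemma}
\begin{proof}
The left adjoints assemble into a left adjoint of $U$ in the $(\infty,2)$-category of $2$-functors \cite[Theorem 4.6]{Ha21}. The monad of this adjunction is an algebra in $\SSeq_R(\cM)$.
\end{proof}

\subsection{Morita equivalences}
An operad $\cO$ is \emph{normalized} if its unit $\id\to\cO_1$ is an equivalence. For any operad $\cO$, the unary part $\cO_1$ is an $R$-linear monad with a map of operads $\cO_1\to\cO$. Let $\cM_\cO$ be the category of $\cO_1$-modules in $\cM$, which is compactly generated. The restriction functors $\Alg_\cO(\cV)\to\cM_\cO\otimes_R\cV$ satisfy the hypotheses of Lemma~\ref{lem:recognition}, their left adjoints being the bar constructions $\cO\circ_{\cO_1}-$. We obtain a normalized operad $\cO^\natural$ on $\cM_\cO$ with the same algebras as $\cO$, called its \emph{normalization}. Its $n$th term is $\cO_n$ regarded as a multimodule over $\cO_1$. In particular, it is bounded if $\cO$ is.

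\begin{defi}\label{def:morita}
A \emph{Morita equivalence} from $\cO$ to $\cP$ is an equivalence of categories $\alpha\colon\cM_\cO\to\cM_\cP$ together with an equivalence of spectral operads $\alpha\,\cO^\natural\alpha^{-1}\simeq\cP^\natural$. We write $\Mor(\cO,\cP)$ for the space of these.
\end{defi}

A Morita equivalence induces an equivalence on algebras, and this defines the map \eqref{eq:main}. We do not require $\alpha$ to be $R$-linear, because $\Alg(\cO)$ does not remember $R$. This issue already arises for dg algebras \cite{DS07}.

\begin{lemma}\label{lem:colours}
Let $\cO$ be a normalized operad on $\cM$ and let $C$ be a family of compact generators of $\cM$. Then $\cO$ is the normalization of a $C$-coloured operad $\cO_C$, whose operations are $\map(c,\cO_n(c_1,\dots,c_n))$.
\end{lemma}
\begin{proof}
The functor $X\mapsto(\map(c,X))_{c\in C}$ identifies $\cM$ with the modules over an $R$-linear monad $B$ on $\Mod_R^C$. This persists after tensoring with $\cV$. Apply Lemma~\ref{lem:recognition} to the composite $\Alg_\cO(\cV)\to\cM\otimes_R\cV\to\cV^C$, which is conservative and preserves sifted colimits. The resulting operad has unary part $B$, so its normalization is $\cO$.
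\end{proof}

\begin{rem}\label{rem:cg}
If $C\subseteq C'$ are two families of compact generators, then $\cO_C\to\cO_{C'}$ is fully faithful, and each colour in $C'$ is a retract of a finite extension of shifts of colours in $C$. These are the stable analogues of the Morita weak equivalences of \cite{CG17}. Taking the union of two generating families, we see that two coloured operads are Morita equivalent exactly when their underlying spectral operads admit maps of this kind to a third one. The matrix operads of \cite{KM01} are obtained by replacing a generator $c$ with $c^{\oplus n}$.
\end{rem}

\section{Vanishing theorems for natural transformations}

In this section we show that, under the hypotheses of Theorem 1 or Theorem 2, natural transformations cannot change the arity. In both cases we find an operation on all reduced functors that is null on $R$-linear functors and invertible on functors of higher order.

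\subsection{Periodic rings}

\begin{lemma}\label{lem:periodic}
Let $R$ be periodic, let $L\colon\cM\to\cN$ be $R$-linear, and let $G\colon\cM\to\cN$ be any reduced finitary functor with $P_1G=0$. Then $\nat(L,G)=0$.
\end{lemma}
\begin{proof}
Write $1=\sum_iv_iu_i$ with $|u_i|=-|v_i|=d_i>0$. On any $R$-linear category, these elements give natural transformations $u_i\colon\Sigma^{d_i}\to\id$ and $v_i\colon\Omega^{d_i}\to\id$. For a reduced finitary functor $H\colon\cM\to\cN$, let $b_H\colon H\to H$ be the sum over $i$ of the composites
\[
H\longrightarrow\Omega^{d_i}H\Sigma^{d_i}\xrightarrow{\ \Omega^{d_i}H(u_i)\ }\Omega^{d_i}H\xrightarrow{\ v_i\ }H,
\]
where the first map is assembly. This is natural in $H$. Since $L$ is $R$-linear, the $i$th composite for $H=L$ is multiplication by $\pm v_iu_i$. After changing the signs of the summands if necessary, we have $b_L\simeq\id$.

Put $TH=\Omega H\Sigma$. As $d_i\ge1$, we can write $b_H=c_H\circ t_H$ for a map $c_H\colon TH\to H$. We claim that $b_H^k$ factors through the iterated assembly map $t^{(k)}\colon H\to T^kH$. Indeed, if $b_H^k=e\circ t^{(k)}$, then naturality of $b$ gives
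\[
b_H^{k+1}\simeq e\circ b_{T^kH}\circ t^{(k)}\simeq e\circ c_{T^kH}\circ t^{(k+1)}.
\]

Let $X\in\cM$ and let $Y\in\cN$ be compact. Since $\colim_kT^kG=0$, every element of $\pi_*\map(Y,G(X))$ is killed by some $t^{(k)}$, hence by a power of $b_G$. Therefore $1-b_G$ is bijective on these groups, and so it is an equivalence. Any $\theta\colon L\to G$ satisfies $(1-b_G)\theta\simeq\theta(1-b_L)\simeq0$, so $\theta$ is null. The same applies to all shifts of $G$.
\end{proof}

\subsection{Complex orientable rings}
The next lemma extends the non-existence of a linear Tate diagonal over $\bZ$ \cite[Theorem III.1.10]{NS18}. For related vanishing results over a field, see \cite[\S 3.2]{Ko23}.

\begin{lemma}\label{lem:oriented}
Let $R$ be complex orientable, let $L\colon\cM\to\cN$ be $R$-linear, and let $K\in\SSeq_R(\cM,\cN)$ be concentrated in one arity $n\ge2$. Then $\nat(L,\Lambda K)=0$.
\end{lemma}
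\begin{proof}
Let $\lambda$ be the tautological line bundle on $Y=\mathbb{CP}^\infty$ and let $S^\lambda$ be the associated local system of spheres. A Thom class $\tau$ identifies $R\otimes S^\lambda$ with the constant local system $\Sigma^2R$. Let $x\in R^2(Y)$ be the Euler class, and choose $\beta\in R_{2n-2}(Y)$ with $\langle x^i,\beta\rangle=\delta_{i,n-1}$.

Let $H$ be a reduced functor. By means of $\tau$, the assembly maps for $S^\lambda$ become a family of natural transformations $\Sigma^2H\to H\Sigma^2$ parametrized by $Y$. Such a family is a map $(R\otimes Y_+)\otimes_R\Sigma^2H\to H\Sigma^2$. Restricting along $\beta$, we get
\[
c_H\colon\Sigma^{2n}H\longrightarrow H\Sigma^2,
\]
naturally in $H$.

For $H=L$, assembly is an instance of the equivalence $W\otimes_RL(X)\simeq L(W\otimes_RX)$, which is natural in the $R$-module $W$. The family is therefore constant, and $c_L$ is null because $\langle1,\beta\rangle=0$.

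For $H=\Lambda K$ we have $H(W\otimes_RX)\simeq(W^{\otimes n}\otimes_RK_n(X,\dots,X))_{h\Sigma_n}$ naturally in $W$, and assembly is induced by the diagonal $S^\lambda\to(S^\lambda)^{\wedge n}$. So $c_H$ is obtained from a $\Sigma_n$-equivariant map $\gamma\colon\Sigma^{2n}R\to(\Sigma^2R)^{\otimes n}$ by tensoring with $K_n(X,\dots,X)$ and taking orbits. The diagonal pulls $\tau^{\otimes n}$ back to $x^{n-1}\tau$. Hence the underlying map of $\gamma$ is $\langle x^{n-1},\beta\rangle=1$, and $c_H$ is an equivalence.

Any $\theta\colon L\to\Lambda K$ now satisfies $c_{\Lambda K}\circ\Sigma^{2n}\theta\simeq\theta\Sigma^2\circ c_L\simeq0$, so it is null. The same applies to all shifts of $K$.
\end{proof}

\subsection{Symmetric sequences and their functors}
Call a symmetric sequence or an operad over $R$ \emph{tame} if $R$ is periodic, or if $R$ is complex orientable and the sequence is bounded. Tame sequences are closed under composition.

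\begin{coro}\label{cor:vanishing}
If $L\colon\cM\to\cN$ is $R$-linear and $K\in\SSeq_R(\cM,\cN)$ is tame with $K_1=0$, then $\nat(L,\Lambda K)=0$.
\end{coro}
\begin{proof}
Since $0$ is terminal in $\cM$, the constant summand contributes $\map(L(0),K_0)=0$. The remaining summands are homogeneous of degree at least $2$, so their sum has trivial linearization. Apply Lemma~\ref{lem:periodic} to this sum, or Lemma~\ref{lem:oriented} to each of its finitely many terms.
\end{proof}

\begin{propo}\label{prop:ff}
For tame $K,K'\in\SSeq_R(\cM)$, the map
\[
\Lambda\colon\Map_{\SSeq_\bS(\cM)}(K,K')\longrightarrow\Map(\Lambda K,\Lambda K')
\]
is an equivalence.
\end{propo}
\begin{proof}
Both sides turn sums in $K$ into products, so we may assume that $K$ is concentrated in one arity $m$. If $m=0$, both sides are $\Map(K_0,K_0')$, because $0$ is initial. Let $m\ge1$. The sum functor $\oplus\colon\cM^m\to\cM$ is left adjoint to the diagonal, and therefore
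\[
\nat(\Lambda K,\Lambda K')\simeq\nat(K_m,\Lambda K'\circ\oplus)^{h\Sigma_m}.
\]
The functor $\Lambda K'(X_1\oplus\dots\oplus X_m)$ is a sum of terms indexed by their multidegree $(n_1,\dots,n_m)$. The term of multidegree $(1,\dots,1)$ is $K'_m$, and the map in the statement is induced by its inclusion. So it suffices to show that the other terms contribute nothing.

Let $H_i$ be the sum of the terms with $n_1=\dots=n_{i-1}=1$ and $n_i\ne1$. The complement of $K_m'$ is the finite sum $H_1\oplus\dots\oplus H_m$. Regard functors of $m$ variables as functors of the $i$th variable, with values in $\cN=\Fun((\cM^\omega)^{m-1},\cM)$. Then $K_m$ is $R$-linear, and $H_i$ is the functor of a tame sequence with no unary term. Corollary~\ref{cor:vanishing} gives $\nat(K_m,H_i)=0$.
\end{proof}

\section{The Morita theorem}

We now show that the free algebra functor of a tame operad can be recovered from the category of algebras. Combined with Proposition~\ref{prop:ff}, this gives Theorems 1 and 2.

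\subsection{Augmented algebras}
Let $\cO$ be a normalized operad on $\cM$, let $\cC=\Alg(\cO)$, and let $F\colon\cM\rightleftarrows\cC\colon U$ be the free-forgetful adjunction. The category $\cC^\aug$ of objects over the initial algebra $F(0)$ is pointed, and depends only on $\cC$. There is an adjunction
\[
\bFr\colon\cM\rightleftarrows\cC^\aug\colon\bU,\qquad \bFr(X)=(F(X)\to F(0)),\qquad\bU(A)=\fib(UA\to\cO_0).
\]
The functor $\bU$ is conservative and preserves limits and sifted colimits. So it is monadic, and $\cC^\aug$ is compactly generated. The monad is $\bU\,\bFr=\bigoplus_{n\ge1}\Lambda\cO_n$, where $\cO_n$ is regarded as a sequence concentrated in arity $n$.

Consider the stabilization $\Sigma^\infty\colon\cC^\aug\rightleftarrows\Sp(\cC^\aug)\colon\Omega^\infty$, for which $\Omega^\infty\Sigma^\infty\simeq\colim_k\Omega^k\Sigma^k$, and put $\rho=\bU\Omega^\infty$. The next two lemmas are well known for one-coloured operads \cite{BM05}, \cite{HH13}. We include proofs in our generality.

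\begin{lemma}\label{lem:stab}
\begin{itemize}
\item[{\rm (i)}] For every colimit-preserving functor $E\colon\cM\to\cC^\aug$, the unit map $\bU E\to\rho\Sigma^\infty E$ exhibits its target as $P_1(\bU E)$.
\item[{\rm (ii)}] The functor $\Sigma^\infty\bFr$ is an equivalence, with inverse $\rho$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) holds because $E$ commutes with $\Sigma$, while $\bU$ commutes with $\Omega$ and with filtered colimits. For (ii), note that $\rho$ is right adjoint to $\Sigma^\infty\bFr$. By (i), the unit of this adjunction is $\id\to\cO_1$, which is an equivalence. It remains to see that the exact functor $\rho$ is conservative. If $\rho Z=0$, then $\rho\Sigma^kZ=0$ for all $k$. Thus $\Omega^\infty\Sigma^kZ=0$ for all $k$, and $Z=0$.
\end{proof}

\begin{lemma}\label{lem:tower}
If $\cO_n=0$ for $n>N$, then $\bU$ is $N$-excisive, and its $n$th Goodwillie layer is $\Lambda\cO_n\circ\rho\Sigma^\infty$. In particular, $\Sigma^\infty$ is conservative.
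\end{lemma}
\begin{proof}
Since $\bFr$ preserves colimits, $P_n(\bU)\bFr\simeq P_n(\bU\,\bFr)$. Hence $\bU\to P_N\bU$ is an equivalence on free objects. Both functors preserve sifted colimits, because $\bU$ does and $\cM$ is stable. Every object is a geometric realization of free ones, so $\bU\simeq P_N\bU$.

By \cite[Theorem 6.1.4.7]{Lu17}, the $n$th layer has the form $A\mapsto K_n(A,\dots,A)_{h\Sigma_n}$, where $K_n$ is symmetric and is reduced, excisive and finitary in each variable. As $\cM$ is stable, $K_n$ preserves colimits in each variable, and so it factors through $\Sigma^\infty$ in each variable. Precomposing with $\bFr$ and using Lemma~\ref{lem:stab}(ii), we find $K_n\simeq\cO_n(\rho\Sigma^\infty-,\dots,\rho\Sigma^\infty-)$. The last assertion follows because $\bU$ is conservative and its tower is finite.
\end{proof}

\subsection{Recovering the operad}

\begin{propo}\label{prop:free}
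Let $\cO$ be a normalized tame operad, let $\cP$ be a normalized spectral operad, and let $\Phi\colon\Alg(\cO)\to\Alg(\cP)$ be an equivalence. Then the space of pairs consisting of an equivalence $\alpha\colon\cM_\cO\to\cM_\cP$ and an equivalence $\Phi F_\cO\simeq F_\cP\alpha$ is contractible.
\end{propo}
\begin{proof}
Use $\Phi$ to identify both categories of algebras with one category $\cC$. A colimit-preserving functor from a pointed category to $\cC$ lifts uniquely to $\cC^\aug$. So we may replace $F_\cO$ and $F_\cP$ by $\bFr_\cO$ and $\bFr_\cP$.

Applying $\Sigma^\infty$ maps our space to the space of pairs $(\alpha,\ \Sigma^\infty\bFr_\cO\simeq\Sigma^\infty\bFr_\cP\alpha)$. The latter is contractible by Lemma~\ref{lem:stab}(ii). We use its point to identify $\cM_\cP$ with $\cM=\cM_\cO$. It remains to prove that
\begin{equation}\label{eq:free}
\Sigma^\infty\colon\Eq(\bFr_\cO,\bFr_\cP)\longrightarrow\Eq(\Sigma^\infty\bFr_\cO,\Sigma^\infty\bFr_\cP)
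\end{equation}
is an equivalence.

For $a,b\in\{\cO,\cP\}$, let $I_{ab}\colon\cM\to\cM$ be the fibre of $\bU_a\bFr_b\to P_1(\bU_a\bFr_b)$. It is reduced and finitary, and $P_1I_{ab}=0$. By adjunction and Lemma~\ref{lem:stab}(i), the map
\begin{equation}\label{eq:ab}
\Sigma^\infty\colon\Map(\bFr_a,\bFr_b)\longrightarrow\Map(\Sigma^\infty\bFr_a,\Sigma^\infty\bFr_b)
\end{equation}
is obtained by applying $\Map(\id,-)$ to $\bU_a\bFr_b\to P_1(\bU_a\bFr_b)$. It is therefore an equivalence if $\nat(\id,I_{ab})=0$.

If $R$ is periodic, this holds for all $a$ and $b$ by Lemma~\ref{lem:periodic}. Then $\Sigma^\infty$ is fully faithful on the full subcategory spanned by $\bFr_\cO$ and $\bFr_\cP$, and \eqref{eq:free} is an equivalence.

Suppose that $R$ is complex orientable and $\cO$ is bounded. We have $\rho_\cO\Sigma^\infty\bFr_\cP\simeq\id$. So, by Lemma~\ref{lem:tower}, $I_{\cO\cP}$ is a finite extension of the functors $\Lambda\cO_n$ with $n\ge2$. By Lemma~\ref{lem:oriented}, \eqref{eq:ab} is an equivalence for $(a,b)=(\cO,\cP)$. Since $\Sigma^\infty$ is conservative, it restricts to the equivalence \eqref{eq:free}.
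\end{proof}

\begin{theo}\label{thm:morita}
Let $\cO$ be a tame operad and let $\cP$ be any spectral operad. Then the map $\Mor(\cO,\cP)\to\Eq(\Alg(\cO),\Alg(\cP))$ is an equivalence.
\end{theo}
\begin{proof}
We may assume that both operads are normalized. Let $\mathcal{E}$ be the space of equivalences $\alpha\colon\cM_\cO\to\cM_\cP$ together with an equivalence of monads $\alpha(\Lambda\cO)\alpha^{-1}\simeq\Lambda\cP$. The map in the statement factors as
\[
\Mor(\cO,\cP)\longrightarrow\mathcal{E}\longrightarrow\Eq(\Alg(\cO),\Alg(\cP)).
\]
Monads on a category correspond to monadic functors to it; see \cite[\S 4.7.3]{Lu17} and \cite{Ha21}. Passing to left adjoints, we identify $\mathcal{E}$ with the space of triples $(\alpha,\Phi,\ \Phi F_\cO\simeq F_\cP\alpha)$. So the second map is an equivalence by Proposition~\ref{prop:free}.

For the first map, fix $\alpha$ and use it to regard $\cP$ as a spectral operad on $\cM=\cM_\cO$. We must show that $\Lambda$ identifies equivalences of operads $\cO\simeq\cP$ with equivalences of monads $\Lambda\cO\simeq\Lambda\cP$. If there are none of the latter, both spaces are empty. Otherwise, taking derivatives shows that $\cO$ and $\cP$ are equivalent as objects of $\SSeq_\bS(\cM)$. Both then lie in the full monoidal subcategory of $\SSeq_\bS(\cM)$ spanned by the objects equivalent to tame sequences over $R$. By Proposition~\ref{prop:ff}, the monoidal functor $\Lambda$ is fully faithful on this subcategory. Hence it is fully faithful on its algebras.
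\end{proof}

\section{Natural transformations that raise the arity}

The counterexamples will be built from failures of Corollary~\ref{cor:vanishing}. In this section we find such failures over the sphere and over finite fields.

\begin{defi}
An \emph{exotic transformation} over $R$ is a non-null natural transformation $\theta\colon\id\to\Lambda K$ of endofunctors of $\Mod_R$, where $K\in\SSeq_R(\Mod_R)$ is concentrated in arities at least $2$.
\end{defi}

Since we may shift $K$, it suffices to find such a $K$ with $\nat(\id,\Lambda K)\neq0$. This spectrum can be computed in $\Fun(\Perf_R,\Mod_R)$. We will use twice that evaluation at $R$ identifies exact functors $\Perf_R\to\Mod_R$ with modules over $R\otimes_\bS R$. We also need the following form of Pirashvili's vanishing lemma \cite{Pi88}.

\begin{lemma}\label{lem:pirashvili}
Let $H\colon\Perf_R\times\Perf_R\to\Mod_R$ be reduced in each variable, and let $\Delta$ be the diagonal. Then $\nat(\id,H\Delta)=0$.
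\end{lemma}
\begin{proof}
Since $\oplus$ is right adjoint to $\Delta$, we have $\nat(\id,H\Delta)\simeq\nat(\mathrm{pr}_1\oplus\mathrm{pr}_2,H)$. Since $X\mapsto(X,0)$ is left adjoint to $\mathrm{pr}_1$, we have $\nat(\mathrm{pr}_1,H)\simeq\nat(\id,H(-,0))=0$. The same holds for $\mathrm{pr}_2$.
\end{proof}

\subsection{The sphere spectrum}

\begin{propo}\label{prop:tate}
If $R\otimes_\bS R\simeq R$ via multiplication and $R^{tC_p}\ne0$, then there is an exotic transformation over $R$ with $K$ concentrated in arity $p$.
\end{propo}
\begin{proof}
Let $K$ be the sequence with $\Lambda K(X)=(X^{\otimes p})_{hC_p}$. The functor $T(X)=(X^{\otimes p})^{tC_p}$ is exact, by the argument of \cite[Proposition III.1.1]{NS18}. As $R\otimes_\bS R\simeq R$, we get $\nat(\id,T)\simeq R^{tC_p}$. By Lemma~\ref{lem:pirashvili},
\[
\nat\bigl(\id,((-)^{\otimes p})^{hC_p}\bigr)\simeq\nat\bigl(\id,(-)^{\otimes p}\bigr)^{hC_p}=0.
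\]
The norm sequence gives $\nat(\id,\Lambda K)\simeq\Sigma^{-1}R^{tC_p}\ne0$.
\end{proof}

The proposition applies to $\bS$ with $p=2$, because $\bS^{tC_2}$ has a ring map to $\bZ^{tC_2}\neq 0$. It applies to $L_n\bS$ at the prime $p$ for $n\ge1$, by the ring map to $KU_p^{tC_p}\ne0$. The transformation is the Tate diagonal followed by the boundary map of the norm sequence.

\subsection{Finite fields}
Let $q=p^r$ with $r\ge2$. Let $V$ be the additive group of $\bF_q$, and let $B=V\rtimes\bF_q^\times\subseteq\Sigma_q$ be the affine group. We need a $B$-module with a long gap in its homology. It is induced from a cyclic shifted subgroup of $V$ in the sense of Carlson \cite{Ca83}.

\begin{lemma}\label{lem:module}
There is a finite $\bF_p[B]$-module $N$ with the following properties, where $d=2(q-1)$.
\begin{itemize}
\item[{\rm (i)}] $N$ is free over every proper subgroup of $V$.
\item[{\rm (ii)}] $H_d(B;N)\ne0$, and $H_{d+i}(B;N)=0$ for $0<i\le q-2$.
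\end{itemize}
\end{lemma}
\begin{proof}
Let $\mathfrak{m}$ be the augmentation ideal of $\bF_q[V]$. There is an isomorphism $\mathfrak{m}/\mathfrak{m}^2\cong\bF_q^r$ sending $[v]-1$ to $(v^{p^i})_{0\le i<r}$. The group $\bF_q^\times$ acts on the $i$th coordinate by $\chi^{p^i}$, where $\chi$ is the tautological character. Its order is prime to $p$, so the standard basis lifts to eigenvectors $z_0,\dots,z_{r-1}\in\mathfrak{m}$. Then
\[
\bF_q[V]=\bF_q[z_0,\dots,z_{r-1}]/(z_0^p,\dots,z_{r-1}^p).
\]
We take $N=\bF_q[V]/(z_0)$, with $V$ acting by multiplication and $\bF_q^\times$ by conjugation.

For (i), it suffices to treat a subgroup $V'$ of index $p$. Choose a basis $v_1,\dots,v_{r-1}$ of $V'$. The map of local algebras $\bF_q[V']\to\bF_q[V]/(z_0)$ is given on cotangent spaces by the matrix $(v_a^{p^i})_{1\le a,i\le r-1}$. Its determinant is the $p$th power of a Moore determinant, which is non-zero as the $v_a$ are linearly independent over $\bF_p$. So the map is surjective, and it is bijective by a dimension count.

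For (ii), resolve $N$ by the projective $\bF_q[B]$-modules $\bF_q[V]\otimes\chi^{w_n}$, where $w_{2m}=pm$ and $w_{2m+1}=pm+1$. The differentials are alternately multiplication by $z_0$ and by $z_0^{p-1}$. They vanish on coinvariants, so $H_n(B;N)\ne0$ if and only if $q-1$ divides $w_n$. This holds for $n=d$, and $w_{d+i}\equiv w_i$ modulo $q-1$. If $q-1$ divides $w_{2m}$ with $m>0$, then $m\ge q-1$. If it divides $w_{2m+1}$, then $m\equiv-q/p$ modulo $q-1$, so $2m+1\ge2(q-1-q/p)+1\ge q-1$.
\end{proof}

\begin{propo}\label{prop:phantom}
There is an exotic transformation over every algebraic extension $k$ of $\bF_p$.
\end{propo}
\begin{proof}
With $q$, $N$ and $d$ as in Lemma~\ref{lem:module}, define functors $\Perf_k\to\Mod_k$ by
\[
G_q(X)=\Sigma^{-d}(N\otimes_{\bF_p}X^{\otimes_kq})_{hB},\qquad E_q(X)=\Sigma^{-d-1}(N\otimes_{\bF_p}X^{\otimes_kq})^{tB}.
\]
Inducing $N\otimes_{\bF_p}k$ from $B$ to $\Sigma_q$ shows that $G_q$ is the functor of a symmetric sequence in arity $q$. The norm sequence gives a map $E_q\to G_q$. At $X=k$ the homotopy fixed points lie in degrees $\le0$, so this map is an isomorphism on $\pi_i$ for $i\ge0$. Thus
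\begin{equation}\label{eq:gap}
\pi_0E_q(k)\cong\pi_0G_q(k)\ne0,\qquad\pi_iE_q(k)=0\quad\text{for }0<i\le q-2.
\end{equation}

The functor $E_q$ is exact. Indeed, a cofibre sequence $X\to Y\to Z$ gives a finite $B$-equivariant filtration of $Y^{\otimes q}$. Its outer layers are $X^{\otimes q}$ and $Z^{\otimes q}$. Every other layer is a sum of terms $X^{\otimes S}\otimes Z^{\otimes(\bF_q\setminus S)}$ with $\emptyset\ne S\subsetneq\bF_q$, so it is a finite sum of objects induced from proper subgroups of $V$. After tensoring with $N$, such a layer has trivial Tate construction for $V$, by Lemma~\ref{lem:module}(i). The Tate construction for $B$ is a retract of that for $V$, so it vanishes too.

Now let $q$ run through the numbers $p^{j!}$ with $j\ge2$, and consider the exact functor
\[
E=\cofib\Bigl(\bigoplus_qE_q\longrightarrow\prod_qE_q\Bigr).
\]
By \eqref{eq:gap}, the $k\otimes_\bS k$-module $E(k)$ has no homotopy in positive degrees. An element $\lambda\in k$ acts on $\pi_0E_q(k)$ in two ways: by $\lambda$ through the target, and by $\lambda^q$ through the source. For all large $j$ we have $\lambda^q=\lambda$, so the two actions agree on $\pi_0E(k)$. Since $k\otimes_\bS k$ is connective, it follows that
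\[
\pi_0\nat(\id,E)\cong\operatorname{Hom}_{k\otimes_{\bF_p}k}(k,\pi_0E(k))\cong\pi_0E(k).
\]
Choose a non-zero element of $\pi_0E_q(k)$ for every $q$. This defines a map $\id\to E$. By \eqref{eq:gap}, its composite with $E\to\cofib(\bigoplus G_q\to\prod G_q)$ is non-zero on $\pi_0$ at $X=k$.

Suppose that $\nat(\id,\bigoplus G_q)=0$. Then each retract $\nat(\id,G_q)$ vanishes, and hence so does $\nat(\id,\prod G_q)$. So there are no non-null maps from $\id$ to the cofibre, which is a contradiction.
\end{proof}

By Lemma~\ref{lem:oriented}, each component $\id\to G_q$ of the resulting transformation is null.

\section{Counterexamples to the Morita theorem}

In this section we turn an exotic transformation into a pair of operads. They have the same underlying symmetric sequence, and differ in the way a constant is inserted into a ternary operation.

\subsection{A test object}
Let $K\in\SSeq_R(\cM)$ be concentrated in arities at least $2$, and put $G=\Lambda K$. Let
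\[
\pi\colon G'(X)=\bigoplus_{n\ge2}K_n(X,\dots,X)_{h\Sigma_{n-1}}\longrightarrow G(X)
\]
be the projection, where $\Sigma_{n-1}\subseteq\Sigma_n$ is the stabilizer of a letter.

\begin{lemma}\label{lem:test}
Suppose that there is an exotic transformation over $R$. Then there are an $R$-algebra $A$, a sequence $K$ as above on $\cM=\Mod_A$, an $R$-linear functor $L\colon\cM\to\cM$, a natural transformation $\theta\colon L\to G$ and an object $M\in\cM$, such that $\theta_M\colon LM\to GM$ does not lift along $\pi_M$. The sequence $K$ is concentrated in the same arities as the given one.
\end{lemma}
\begin{proof}
We first find such data on $\cD=\Fun(\Perf_R,\Mod_R)$. Let $L=\id$, let the given sequence and transformation act objectwise, and let $M\in\cD$ be the inclusion functor. Then $\theta_M$ is the given transformation, so it is not null. On the other hand, $G'$ is the diagonal of a functor that is reduced in each of two variables. By Lemma~\ref{lem:pirashvili}, every map $M\to G'M$ is null. So $\theta_M$ does not lift.

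Let $Q$ be the sum of a set of compact generators of $\cD$, and let $A$ be its endomorphism algebra. The thick subcategory generated by $Q$ is equivalent to $\Perf_A$ and contains $\cD^\omega$. Extending $\cD^\omega\to\Perf_A\to\cD$ by filtered colimits, we get $R$-linear functors $i\colon\cD\to\Mod_A$ and $r\colon\Mod_A\to\cD$ with $ri\simeq\id$. Replace $L$, $K_n$, $\theta$ and $M$ by $ir$, $iK_n(r-,\dots,r-)$, $i\theta r$ and $iM$. A lift for the new data would give a lift for the old data by applying $r$.
\end{proof}

\subsection{Twisted operads}
Fix data as in Lemma~\ref{lem:test}, and a map $\varphi\colon LM\to GM$. We use the same letters $L$, $G$, $M$ and $\varphi$ for their base changes to $\cM\otimes_R\cV$. For a map $u\colon M\to X$ in $\cM\otimes_R\cV$, put
\[
J^\varphi(u)=\cofib\Bigl(LM\xrightarrow{\ (Lu,\ Gu\circ\varphi)\ }LX\oplus GX\Bigr).
\]
Let $\cA^\varphi(\cV)$ be the comma category whose objects consist of a map $u\colon M\to X$, objects $W\in\cV$ and $Y\in\cM\otimes_R\cV$, and a map
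\[
J^\varphi(u)\otimes W\otimes W\longrightarrow Y.
\]
This is a $2$-functor of $\cV$. Remembering only $(X,W,Y)$ gives a natural functor to $\cX\otimes_R\cV$, where $\cX=\cM\times\Mod_R\times\cM$. It is conservative and preserves sifted colimits. Its left adjoint sends $(X,W,Y)$ to
\[
\bigl(M\to M\oplus X,\ \ W,\ \ Y\oplus J^\varphi(M\to M\oplus X)\otimes W\otimes W\bigr)
\]
and commutes with change of $\cV$. By Lemma~\ref{lem:recognition} we obtain an operad $\cO^\varphi$ on $\cX$. The inclusion of $LX\oplus G(M\oplus X)$ into $L(M\oplus X)\oplus G(M\oplus X)$ induces an equivalence with $J^\varphi(M\to M\oplus X)$. Hence
\begin{equation}\label{eq:monad}
\Lambda\cO^\varphi(X,W,Y)=\bigl(M\oplus X,\ W,\ Y\oplus(LX\oplus G(M\oplus X))\otimes W\otimes W\bigr).
\end{equation}
In particular, $\cO^\varphi$ is normalized and its nullary term is $(M,0,0)$. If $K$ is concentrated in arity $p$, then $\cO^\varphi$ vanishes in arities above $p+2$.

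\begin{propo}\label{prop:same}
The operads $\cO^\varphi$ for $\varphi=0$ and $\varphi=\theta_M$ have equivalent monads on $\cX$.
\end{propo}
\begin{proof}
The matrix $\left(\begin{smallmatrix}1&0\\ \theta_X&1\end{smallmatrix}\right)$ is an automorphism of $LX\oplus GX$, natural in $X\in\cM$. It carries $(Lu,0)$ to $(Lu,\theta_X\circ Lu)\simeq(Lu,Gu\circ\theta_M)$, naturally in $u$. So $J^0\simeq J^{\theta_M}$ as functors $\cM_{M/}\to\cM$. This gives an equivalence $\cA^0(\Mod_R)\simeq\cA^{\theta_M}(\Mod_R)$ over $\cX$.
\end{proof}

\subsection{A Morita invariant}
Let $\cO$ be a normalized operad. Inserting constants into $n$ inputs defines natural transformations of functors of $Z$ and $Z'$,
\[
\mu_n\colon\cO_{n+2}(\cO_0,\dots,\cO_0,Z,Z')_{h\Sigma_n}\longrightarrow\cO_2(Z,Z')\qquad(n\ge1).
\]
They are the restrictions of the multiplication $\cO\circ\cO\to\cO$ to summands of its source. Precomposing with the projections from the $\Sigma_{n-1}$-orbits, we get
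\[
\nu\colon\bigoplus_{n\ge2}\cO_{n+2}(\cO_0,\dots,\cO_0,Z,Z')_{h\Sigma_{n-1}}\longrightarrow\cO_2(Z,Z').
\]
We call $\cO$ \emph{decomposable} if the natural transformation $\mu_1$ factors through $\nu$ up to homotopy. This property refers only to the underlying normalized spectral operad, so it is invariant under Morita equivalence.

\begin{propo}\label{prop:different}
The operad $\cO^\varphi$ is decomposable if and only if $\varphi$ lifts along $\pi_M$.
\end{propo}
\begin{proof}
For $Z=(X,W,Y)$ and $Z'=(X',W',Y')$, put $\omega=(W\otimes W')\oplus(W'\otimes W)$. By \eqref{eq:monad}, the sources and the target of the maps $\mu_n$ lie in the third factor of $\cX$. The target is $GM\otimes\omega$. The source of $\mu_n$ is $\omega$ tensored with the part of
\[
J^\varphi(M\to M\oplus M)\simeq LM\oplus G(M\oplus M)
\]
that has degree $n$ in the second copy of $M$.

The multiplication of the monad is induced by the fold map $M\oplus M\to M$. Moreover, $J^\varphi(\id_M)$ is the cofibre of $(1,\varphi)\colon LM\to LM\oplus GM$, which is identified with $GM$ by the map $(-\varphi,1)$. So the multiplication is $-\varphi$ on $LM$, and on the other summands it is given by the projections
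\[
K_l(M,\dots,M)_{h(\Sigma_{l-n}\times\Sigma_n)}\longrightarrow K_l(M,\dots,M)_{h\Sigma_l}.
\]
It follows that $\mu_1=(-\varphi,\pi_M)\otimes\omega$ and $\nu=\nu'\otimes\omega$, where $\nu'$ is the sum of the projections
\[
K_l(M,\dots,M)_{h(\Sigma_{l-n}\times\Sigma_{n-1})}\longrightarrow K_l(M,\dots,M)_{h\Sigma_l}\qquad(l\ge n\ge2).
\]
Each subgroup $\Sigma_{l-n}\times\Sigma_{n-1}$ fixes a letter, so $\nu'$ factors through $\pi_M$. The summands with $l=n$ show that $\pi_M$ factors through $\nu'$.

If $\varphi$ lifts along $\pi_M$, then $\mu_1$ therefore factors through $\nu$. Conversely, evaluate a factorization at $Z=Z'=(0,R,0)$, where $\omega=R\oplus R$. Then $\varphi\oplus\varphi$ lifts along $\pi_M\oplus\pi_M$, and so $\varphi$ lifts along $\pi_M$.
\end{proof}

\begin{theo}\label{thm:counter}
Suppose that $R$ admits an $\bE_\infty$-map to an algebraic extension of $\bF_p$, or that $R=L_n\bS$ with $n\geq1$. Then there are two one-coloured operads over $R$ that have equivalent monads and are not Morita equivalent. For $R=\bS$ they can be chosen to vanish in arities above $4$, and for $R=L_n\bS$ at the prime $p$ in arities above $p+2$.
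\end{theo}
\begin{proof}
Propositions~\ref{prop:tate} and~\ref{prop:phantom} provide an exotic transformation over $R$, or over the given field. Form the operads $\cO^0$ and $\cO^{\theta_M}$ and, in the second case, restrict scalars to $R$. Their monads are equivalent by Proposition~\ref{prop:same}. By Lemma~\ref{lem:test} and Proposition~\ref{prop:different}, the first operad is decomposable and the second is not. So they are not Morita equivalent.

The category $\cX$ has a single compact generator. By Lemma~\ref{lem:colours}, both operads are normalizations of one-coloured operads. The equivalence of their categories of algebras lies over $\cX$, hence over $\Mod_R$, so these one-coloured operads also have equivalent monads. The bounds on the arity follow from \eqref{eq:monad}.
\end{proof}

\begin{rem}
Over a field $k$ as above, the two operads cannot be related by an invertible $k$-linear operadic bimodule either. Such a bimodule would give equivalences $\Alg_{\cO^0}(\cV)\simeq\Alg_{\cO^{\theta_M}}(\cV)$ for all $\cV$. But $k$ is a retract of $k[u^{\pm1}]$ as a $k$-module, so $\theta_M$ still does not lift after extending scalars to $k[u^{\pm1}]$. By Proposition~\ref{prop:different} and Theorem~\ref{thm:morita}, the categories of algebras in $k[u^{\pm1}]$-modules are not equivalent. Thus these operads have the same homotopy theory of $\bZ$-graded algebras and different homotopy theories of $\bZ/2$-graded algebras.
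\end{rem}

\begin{coro}\label{cor:dichotomy}
Let $R$ be a finitely generated graded commutative ring, regarded as a dg ring with zero differential. The following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $R$ is periodic.
\item[{\rm (ii)}] The map \eqref{eq:main} is an equivalence for all operads $\cO$ and $\cP$ over $R$.
\item[{\rm (iii)}] Any two operads over $R$ with equivalent categories of algebras are Morita equivalent.
\end{itemize}
\end{coro}
\begin{proof}
Theorem~\ref{thm:morita} shows that (i) implies (ii), and (ii) implies (iii). Suppose that $R$ is not periodic. The quotient of $R$ by the ideal generated by all homogeneous elements of non-zero degree is then a non-zero finitely generated ring concentrated in degree $0$. It has a finite residue field $k$. The map $R\to k$ is a map of commutative dg rings, so (iii) fails by Theorem~\ref{thm:counter}.
\end{proof}

\begin{thebibliography}{99}

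\bibitem{BM05} M. Basterra and M. A. Mandell, \emph{Homology and cohomology of $E_\infty$ ring spectra}, Math. Z. 249 (2005).

\bibitem{BB24} M. Blans and T. Blom, \emph{On the chain rule in Goodwillie calculus}, arXiv:2410.20504.

\bibitem{BB26} M. Blans and T. Blom, \emph{The product rule in Goodwillie calculus}, arXiv:2608.25682.

\bibitem{Br17} L. Brantner, \emph{The Lubin--Tate theory of spectral Lie algebras}, PhD thesis, Harvard University, 2017.

\bibitem{Ca83} J. F. Carlson, \emph{The varieties and the cohomology ring of a module}, J. Algebra 85 (1983).

\bibitem{CG17} G. Caviglia and J. J. Guti\'errez, \emph{Morita homotopy theory for $(\infty,1)$-categories and $\infty$-operads}, arXiv:1707.06715.

\bibitem{CG18} G. Caviglia and J. J. Guti\'errez, \emph{On Morita weak equivalences of simplicial algebraic theories and operads}, arXiv:1808.09045.

\bibitem{Ch21} M. Ching, \emph{Infinity-operads and Day convolution in Goodwillie calculus}, J. London Math. Soc. 104 (2021).

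\bibitem{DS07} D. Dugger and B. Shipley, \emph{Topological equivalences for differential graded algebras}, Adv. Math. 212 (2007).

\bibitem{Go03} T. G. Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol. 7 (2003).

\bibitem{HH13} J. E. Harper and K. Hess, \emph{Homotopy completion and topological Quillen homology of structured ring spectra}, Geom. Topol. 17 (2013).

\bibitem{Ha21} R. Haugseng, \emph{On lax transformations, adjunctions, and monads in $(\infty,2)$-categories}, High. Struct. 5 (2021).

\bibitem{He21} G. Heuts, \emph{Lie algebras and $v_n$-periodic spaces}, Ann. of Math. 193 (2021).

\bibitem{HL24} G. Heuts and M. Land, \emph{Formality of $\mathbb{E}_n$-algebras and cochains on spheres}, arXiv:2407.00790.

\bibitem{KM01} M. Kapranov and Yu. Manin, \emph{Modules and Morita theorem for operads}, Amer. J. Math. 123 (2001).

\bibitem{Ko23} N. Konovalov, \emph{Algebraic Goodwillie spectral sequence}, arXiv:2303.06240.

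\bibitem{Ku08} N. J. Kuhn, \emph{A guide to telescopic functors}, Homology Homotopy Appl. 10 (2008).

\bibitem{Le06} T. Leinster, \emph{Are operads algebraic theories?}, Bull. London Math. Soc. 38 (2006).

\bibitem{Lu17} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem{Ma25} C. Malin, \emph{Unstable $1$-semiadditivity as classifying Goodwillie towers}, arXiv:2506.11245.

\bibitem{NS18} T. Nikolaus and P. Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).

\bibitem{Pi88} T. Pirashvili, \emph{Higher additivizations}, Trudy Tbiliss. Mat. Inst. Razmadze 91 (1988).

\bibitem{SS03} S. Schwede and B. Shipley, \emph{Stable model categories are categories of modules}, Topology 42 (2003).

\bibitem{Ze26} M. Zetto, \emph{Enriched $\infty$-operads as marked algebras}, arXiv:2607.06676.

\end{thebibliography}

\end{document}
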